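\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage{fullpage}

\newcommand{\riem}{\Sigma}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ah}{\mathcal{A}_{\mathrm{harm}}}
\newcommand{\Dh}{\mathcal{D}_{\mathrm{harm}}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\dbar}{\overline{\partial}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Index}{Index}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
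\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Scattering across arbitrary seams]{Scattering across arbitrary seams and the Fredholm property of the Schiffer operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schippers and Staubach showed that on a compact Riemann surface cut along quasicircles, with one side connected, harmonic one-forms scatter according to a unitary matrix of Schiffer operators. We replace the two sides by arbitrary disjoint open sets. The matrix is unitary precisely when the remaining seam has area zero, and it then describes the scattering. We prove that the Schiffer operator from one side to the other is Fredholm if and only if, up to polar sets, the seam is a finite separating complex of quasicircles. Its index is then half the difference of the Euler characteristics of the sides. Finally, we compute its kernel and cokernel from the period matrix and determine exactly when their dimensions are topological invariants. This answers a question of Schippers and Staubach.
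\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of results and literature}

In this paper we find the exact range of validity of the scattering and index theorems of E.~Schippers and W.~Staubach \cite{SS}. Let $\RR$ be a compact Riemann surface, and let $\riem_1$ and $\riem_2$ be disjoint non-empty open subsets. We call $\Gamma=\RR\setminus(\riem_1\cup\riem_2)$ the \emph{seam}. Roughly speaking, $L^2$ harmonic one-forms on $\riem_1$ and $\riem_2$ are compatible if, after a harmonic form on $\RR$ is subtracted, they have primitives which match along $\Gamma$.

In \cite{SS} the seam consists of finitely many disjoint quasicircles. The main theorem there states that, when $\riem_2$ is connected, the holomorphic and anti-holomorphic parts of compatible forms are related by a unitary matrix of Schiffer operators. One of these operators, $\T_{1,2}$, takes anti-holomorphic forms on $\riem_1$ to holomorphic forms on $\riem_2$, and its index is computed in two special configurations. The later accounts \cite{SSI,SSII} of this theory also work with quasicircles.

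We make no assumption on the regularity of the seam, or on the number and topology of the components. Our results are as follows.

\medskip
\noindent{\bf Analytic results.}
\begin{enumerate}
\item The scattering matrix is unitary if and only if $\Gamma$ has area zero. In that case its graph consists exactly of the compatible forms (Theorem \ref{th:scattering}).
\item $\T_{1,2}$ is Fredholm if and only if, up to polar sets, $\riem_1$ and $\riem_2$ are the two sides of a finite complex of disjoint quasicircles (Theorem \ref{th:rigidity}).
\end{enumerate}

\noindent{\bf Geometric results.}
\begin{enumerate}\setcounter{enumi}{2}
\item For every such complex, $\Index\T_{1,2}=\frac12(\chi(\riem_2)-\chi(\riem_1))$. The dimensions of the kernel and cokernel are determined by the rank of a block of the period matrix of $\RR$ (Theorem \ref{th:index}).
\item These dimensions are in general not topological invariants. We find their generic values and list all topological types for which they are invariant (Theorem \ref{th:jump}).
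\end{enumerate}

\subsubsection{Scattering matrix and unitarity}
For a rough seam we define compatibility by solving the Dirichlet problem on both sides with the same smooth data, and taking limits. For quasicircles this gives the notion used in \cite{SS} (Proposition \ref{pr:agree}). Thus (1) contains the main theorem of that paper and removes its connectivity hypothesis.

The proof is short, because the whole matrix can be read off from the Hodge decomposition. On the sphere the mechanism is well known. The relation between unitarity of the Grunsky matrix and vanishing of area is classical \cite{Po}, and A.~Baranov and H.~Hedenmalm \cite{BH} derived Grunsky-type identities from the Beurling transform.

\subsubsection{Necessity of quasicircles}
Result (2) is the deepest in the paper. For a Jordan curve on the sphere, V.~Napalkov and R.~Yulmukhametov \cite{NY} proved that $\T_{1,2}$ is an isomorphism exactly when the curve is a quasicircle; see also S.~Merenkov \cite{Me}. The sufficiency of quasicircles was carried over to Riemann surfaces in \cite{SSP,SShS,SS,SSI}. We know of no earlier converse in positive genus, and none, even on the sphere, which does not assume at the outset that the seam is a curve.

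The Fredholm property yields an extension property for closed forms. We exploit it by capacity estimates of the kind used for Sobolev extension domains in \cite{GLV,GM,HKT}. These estimates alone do not exclude a seam of positive area, or infinitely many interlaced components. We exclude the first by comparing the indices of two Toeplitz operators whose symbol is singular at a density point of the seam. This is modelled on Brown--Douglas--Fillmore theory \cite{BDF} and on the flux insertion index of \cite{ASS}. We exclude the second by using that points of the plane have capacity zero.

\subsubsection{Index, kernel and cokernel}
Let $g_k$ be the genus of $\riem_k$. In \cite{SS,SSI} the index is shown to be $g_1-g_2$ when both sides are connected, and $1-n-g$ when $\riem_1$ consists of $n$ discs in a surface of genus $g$. Both are cases of (3).

Whether the dimensions of the kernel and cokernel are topological invariants is posed as an open problem in \cite[\S7.5]{SS} and again in \cite{SSI}. The link with the period matrix is observed in \cite{SS} in an example of genus two. We combine it with Rauch's variational formula and a theorem of O.~Haupt \cite{Ha} to obtain (4).

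\subsection{Outline of the paper}
Section \ref{se:prelim} fixes notation and records the quoted results on quasicircles. Section \ref{se:scattering} treats the scattering matrix. Section \ref{se:index} contains the index theorem and the dependence on the complex structure. Section \ref{se:rigidity} proves that quasicircles are necessary.

\section{Preliminaries}\label{se:prelim}

\subsection{About this section}
Here we introduce the function spaces and the Schiffer operators for arbitrary open sets. We then describe Sobolev functions on $\RR$ in terms of boundary values, in the case of quasicircles. Throughout the paper $\RR$, $\riem_1$, $\riem_2$ and $\Gamma$ are as in the introduction, $g$ is the genus of $\RR$, and $\riem=\riem_1\cup\riem_2$.

\subsection{Function spaces and the Dirichlet problem}
Fix a smooth conformal metric on $\RR$. It defines distances, discs $B(x,t)$ and the area $|E|$ of a set. We write $\|\omega\|_E$ for the $L^2$ norm of a one-form over $E$, and $\|\omega\|=\|\omega\|_{\RR}$. Forms on an open set are extended by zero.

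For open $U$, let $L^{1,0}(U)$ and $L^{0,1}(U)$ be the spaces of $L^2$ forms of the indicated type. Let $\A(U)\subset L^{1,0}(U)$ be the subspace of holomorphic forms, and put $\Ah(U)=\A(U)\oplus\overline{\A(U)}$. The space of harmonic functions $h$ on $U$ with $dh\in L^2$ is $\Dh(U)$. Let $H^1=H^1(\RR)$ be the Sobolev space. The Hodge theorem and Stokes' theorem give orthogonal decompositions and a norm identity:
\begin{equation}\label{eq:hodge}
L^{1,0}(\RR)=\A(\RR)\oplus\partial H^1,\qquad
L^{0,1}(\RR)=\overline{\A(\RR)}\oplus\dbar H^1,\qquad
\|\partial u\|=\|\dbar u\|.
\end{equation}

Let $H^1_0(\riem_k)$ be the closure of $C_c^\infty(\riem_k)$ in $H^1$. The Poincar\'e inequality holds on it, since the complement of $\riem_k$ has interior points. By the Dirichlet principle there is therefore a bounded projection $\HH$ of $H^1$ onto
\[ \W=\{u\in H^1: u \text{ is harmonic in }\riem\} \]
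with kernel $H^1_0(\riem_1)+H^1_0(\riem_2)$. We have $d\HH u=du$ almost everywhere on $\Gamma$. Also $\HH u=u$ on $\riem_k$ if $u$ is already harmonic there.

For smooth $f$, the function $\HH f$ is on each $\riem_k$ the Perron solution of the Dirichlet problem with data $f$. It is continuous on $\RR$ if $\Gamma$ is a finite union of Jordan curves. The functions $\HH f$, $f\in C^\infty(\RR)$, are dense in $\W$.

\subsection{Schiffer operators}
Let $\mathscr{G}(w;z,q)$ be Green's function of $\RR$, with singularities $-\log|w-z|$ and $\log|w-q|$. The Schiffer kernel $L(z,w)=\frac{1}{\pi i}\partial_z\partial_w\mathscr{G}(w;z,q)$ is independent of $q$ and is holomorphic apart from a double pole on the diagonal \cite[\S4.3]{SS}. Thus $|L(z,w)|\lesssim\dist(z,w)^{-2}$, and the principal value integral
\[ \T\overline\gamma(z)=\iint_{\RR}L(z,w)\wedge\overline{\gamma(w)} \]
defines a bounded Calder\'on--Zygmund operator $L^{0,1}(\RR)\to L^{1,0}(\RR)$. For any operator $\mathbf M$ we write $\overline{\mathbf M}\alpha=\overline{\mathbf M\overline\alpha}$. The next lemma is the surface version of the defining property of the Beurling transform.

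\begin{lemma}\label{le:beurling}
For $\eta\in\A(\RR)$ and $u\in H^1$ we have $\T(\overline\eta+\dbar u)=-\partial u$. Consequently $\T^*=\overline{\T}$.
\end{lemma}

\begin{proof}
For smooth $u$, Stokes' theorem outside small discs about $z$ and $q$ gives
\[ \frac1{\pi i}\iint_{\RR}\partial_w\mathscr G\wedge\dbar u=u(q)-u(z),\qquad
\iint_{\RR}\partial_w\mathscr G\wedge\overline\eta=\iint_{\RR}d_w\mathscr G\wedge\overline\eta=0 . \]
Apply $\partial_z$, and pass to $u\in H^1$ by density. By \eqref{eq:hodge}, both $\T^*$ and $\overline\T$ annihilate $\A(\RR)$ and send $\partial u$ to $-\dbar u$.
\end{proof}

By Weyl's lemma, on any open set, $\overline\eta+\dbar u$ is anti-holomorphic if and only if $u$ is harmonic, and this holds if and only if $\partial u$ is holomorphic. Hence restriction of $\T$ defines the Schiffer operators
\[ \T_{j,k}:\overline{\A(\riem_j)}\to\A(\riem_k),\qquad \overline\gamma\mapsto(\T\overline\gamma)|_{\riem_k}. \]
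They satisfy $\T_{1,2}^*=\overline\T_{2,1}$. Let $\mathbf R_k:\A(\RR)\to\A(\riem_k)$ be restriction. Its adjoint $\mathbf S_k$ is the orthogonal projection of $\A(\riem_k)$ to $\A(\RR)$, that is, integration against the Bergman kernel of $\RR$. These are the operators of \cite{SS}.

\subsection{Quasicircles and boundary values}
We say that $\Gamma$ is a \emph{separating complex of quasicircles}, with sides $\riem_1$ and $\riem_2$, if the following holds. It is a union of disjoint Jordan curves $\Gamma_1,\dots,\Gamma_n$. Each $\Gamma_j$ is mapped to a planar quasicircle by a conformal chart on an annular neighbourhood, and one half of this neighbourhood lies in $\riem_1$ and the other in $\riem_2$. In particular $|\Gamma|=0$.

Boundary values are the conformally non-tangential (CNT) ones of \cite{SS}, that is, non-tangential limits in a conformal map of a one-sided collar onto an annulus $\rho<|z|<1$. A Borel subset of $\Gamma_j$ is \emph{null} if it has logarithmic capacity zero in such a chart. We use four known facts about separating complexes of quasicircles.

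\begin{enumerate}
\item[(Q1)] An element of $\Dh(\riem_k)$ has CNT boundary values off a null set, and is determined by them \cite[\S3.2]{SS}.
\item[(Q2)] The null sets for the two sides are the same \cite[\S3.5]{SS}.
\item[(Q3)] If harmonic functions converge in $H^1(\riem_k)$, then along a subsequence their boundary values converge off a null set to those of the limit. This is Beurling's weak-type capacitary inequality \cite[Chapter 3]{EKMR}, applied in collar charts.
\item[(Q4)] Every element of $\Dh(\riem_k)$ is the restriction of an element of $H^1$. Indeed, a function with finite Dirichlet integral on a quasidisc extends to one on the sphere \cite{GLV,Jo}. One applies this in each annular chart, after multiplying by a cut-off function equal to one near the curve.
\end{enumerate}

\begin{proposition}\label{pr:glue}
Let $\Gamma$ be a separating complex of quasicircles. A function $h\in\Dh(\riem)$ belongs to $\W$ if and only if its CNT boundary values from the two sides agree off a null set. Moreover, restriction $\W\to\Dh(\riem_k)$ is bijective for $k=1,2$.
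\end{proposition}

\begin{proof}
An element of $\W$ is an $H^1$ limit of functions $\HH f$ which are continuous on $\RR$. So its boundary values agree, by (Q2) and (Q3). Restriction to $\riem_k$ is therefore injective by (Q1). It is surjective, since we may apply $\HH$ to the extension in (Q4). Finally, suppose that the boundary values of $h$ agree, and choose $u\in\W$ equal to $h$ on $\riem_1$. Then $u$ and $h$ have the same boundary values from $\riem_2$, so $u=h$.
\end{proof}

\section{Scattering}\label{se:scattering}

\subsection{About this section}
We prove the scattering theorem for arbitrary $\riem_1$ and $\riem_2$. We then check that it specializes to the theorem of Schippers and Staubach.

\subsection{Unitarity of the scattering matrix}

\begin{definition}\label{de:compatible}
A form $\omega\in\Ah(\riem)$ is \emph{compatible} with $\zeta\in\Ah(\RR)$ if $\omega-\zeta$ is a limit in $L^2(\riem)$ of forms $d\HH f$ with $f\in C^\infty(\RR)$.
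\end{definition}

The scattering matrix is
\[ \mathbb S=\begin{pmatrix}-\overline\T_{1,1}&-\overline\T_{2,1}&\overline{\mathbf R}_1\\
-\overline\T_{1,2}&-\overline\T_{2,2}&\overline{\mathbf R}_2\\
\mathbf S_1&\mathbf S_2&0\end{pmatrix}:
\A(\riem_1)\oplus\A(\riem_2)\oplus\overline{\A(\RR)}\to
\overline{\A(\riem_1)}\oplus\overline{\A(\riem_2)}\oplus\A(\RR). \]
When $g=0$ the last row and column are absent.

\begin{theorem}[Scattering across an arbitrary seam]\label{th:scattering}
Let $\riem_1,\riem_2\subset\RR$ be disjoint non-empty open sets.
\begin{enumerate}
\item $\mathbb S$ is a contraction. It is unitary if $|\Gamma|=0$, and it is not an isometry if $|\Gamma|>0$.
\item Assume that $|\Gamma|=0$. Let $\omega=\alpha_k+\overline\beta_k$ on $\riem_k$ and $\zeta=\xi+\overline\eta$, where $\alpha_k,\beta_k\in\A(\riem_k)$ and $\xi,\eta\in\A(\RR)$. Then $\omega$ is compatible with $\zeta$ if and only if
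\[ (\overline\beta_1,\overline\beta_2,\xi)=\mathbb S(\alpha_1,\alpha_2,\overline\eta). \]
\end{enumerate}
\end{theorem}

\begin{proof}
We combine $\alpha_1$ and $\alpha_2$ into a single form $\alpha\in\A(\riem)$, and similarly for $\beta$. By \eqref{eq:hodge} we can write $\alpha=\xi'+\partial u$ on $\RR$, with $\xi'\in\A(\RR)$ and $u\in\W$. Lemma \ref{le:beurling} gives
\begin{equation}\label{eq:S}
\mathbb S(\alpha,\overline\eta)=\big((\overline\eta+\dbar u)|_{\riem},\ \xi'\big).
\end{equation}
By \eqref{eq:hodge} again,
\begin{equation}\label{eq:defect}
\|(\alpha,\overline\eta)\|^2-\|\mathbb S(\alpha,\overline\eta)\|^2=\|\overline\eta+\dbar u\|_\Gamma^2 .
\end{equation}
So $\mathbb S$ is a contraction, and it is an isometry if $|\Gamma|=0$. In the latter case it is also onto. Indeed, given $(\overline\beta,\xi)$, write $\overline\beta=\overline\eta+\dbar u$ with $u\in\W$ and take $\alpha=\xi+\partial u$.

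Suppose that $|\Gamma|>0$. Let $F$ be a non-constant meromorphic function whose only pole lies in $\riem_1$. Let $f$ be smooth on $\RR$ and equal to $\overline F$ outside a compact subset of $\riem_1$, and put $u=\HH f$. Then $du=d\overline F$ almost everywhere on $\Gamma$. Hence $\alpha=\partial u$ vanishes almost everywhere on $\Gamma$ and belongs to $\A(\riem)$. For the input $(\alpha,0)$, the right side of \eqref{eq:defect} is $\|dF\|^2_\Gamma>0$. This proves (1).

If $|\Gamma|=0$, then $d\W$ is closed in $L^2(\riem)$. So compatibility means that $\omega=\zeta+du$ for some $u\in\W$. Equivalently, $\alpha=\xi+\partial u$ and $\overline\beta=\overline\eta+\dbar u$. By \eqref{eq:S} this is the asserted equation.
\end{proof}

\subsection{Compatibility in terms of boundary values}
Condition (c) below is the definition of compatibility in \cite[\S6.4]{SS}, with the matching of boundary values written in terms of primitives. When $\riem_2$ is connected, (b) is its characterization by overfare in \cite[\S8.3]{SS}.

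\begin{proposition}\label{pr:agree}
Let $\Gamma$ be a separating complex of quasicircles, and let $\omega\in\Ah(\riem)$ and $\zeta\in\Ah(\RR)$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\omega$ is compatible with $\zeta$.
\item[(b)] $\omega-\zeta=dh$ on $\riem$, where the CNT boundary values of $h$ from the two sides agree off a null set.
\item[(c)] $\omega-\zeta=dh$ on $\riem$, where the CNT boundary values of $h$ from the two sides differ by a constant on each $\Gamma_j$ off a null set, and the orthogonal projection of $\omega$ to $\Ah(\RR)$ is $\zeta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Proposition \ref{pr:glue} shows that (a) and (b) are equivalent. They imply (c), because $dH^1$ is orthogonal to $\Ah(\RR)$.

Assume (c). Choose a smooth $f$ on $\RR$ which near each $\Gamma_j$ equals the constant jump of $h$ from $\riem_2$ to $\riem_1$. By Proposition \ref{pr:glue}, $v=h+1_{\riem_2}\HH f$ belongs to $\W$. Write $\HH f=f-f_0$ on $\riem_2$, with $f_0\in H^1_0(\riem_2)$. Then
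\[ \omega=\zeta+dv+df_0-1_{\riem_2}df . \]
The last term is a smooth closed form on $\RR$, since $df=0$ near $\Gamma$. Thus $\omega$ is a closed $L^2$ form on $\RR$ whose harmonic part is $\zeta$. Hence $\omega=\zeta+du$ with $u\in H^1$, and necessarily $u\in\W$.
\end{proof}

\begin{remark}
Pointwise matching implies compatibility well beyond quasicircles. Suppose that $\Gamma$ consists of disjoint Jordan curves, each of which bounds a H\"older domain in an annular chart. Such curves have area zero and are removable for continuous Sobolev functions \cite{JS}. So every $h\in\Dh(\riem)$ with a continuous extension to $\RR$ lies in $\W$, and Theorem \ref{th:scattering} applies to $\omega=\zeta+dh$.
\end{remark}

\section{Index, kernel and cokernel}\label{se:index}

\subsection{Assumptions throughout this section}
In this section $\Gamma$ is a separating complex of $n$ quasicircles. The side $\riem_k$ has $c_k$ components, whose genera add up to $g_k$. Thus $\chi(\riem_k)=2c_k-2g_k-n$.

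\subsection{About this section}
We express the kernel and cokernel of $\T_{1,2}$ through the period matrix. We then study how they vary over Teichm\"uller space.

\subsection{The index theorem}
Consider the graph with a vertex for each component of $\riem$ and an edge for each $\Gamma_j$. Its first Betti number is $r=n-c_1-c_2+1$, and $g=g_1+g_2+r$. We have $r=0$ exactly when each $\Gamma_j$ by itself disconnects $\RR$.

Split $\{1,\dots,g\}$ into consecutive blocks $I_1,I_2,I_0$ of sizes $g_1,g_2,r$. Choose a canonical homology basis $A_i,B_i$ of $\RR$ as follows. For $i\in I_k$, $k=1,2$, the pairs $A_i,B_i$ come from the handles of $\riem_k$. For $i\in I_0$, the $A_i$ are the curves of $\Gamma$ outside a fixed spanning tree of the graph. Cutting along these $r$ curves leaves a connected surface, which every other $\Gamma_j$ disconnects. So every $\Gamma_j$ is homologous to a combination of them. The image of $H_1(\riem_k)$ in $H_1(\RR)$ is therefore spanned by
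\begin{equation}\label{eq:span}
A_i\quad(i\in I_k\cup I_0),\qquad B_i\quad(i\in I_k).
\end{equation}

Let $\vartheta_1,\dots,\vartheta_g$ be the basis of $\A(\RR)$ dual to the $A_i$, and let $\Pi=(\int_{B_j}\vartheta_i)$ be the period matrix, which is symmetric. Let $\Pi_{12}$ be its $g_1\times g_2$ block with rows in $I_1$ and columns in $I_2$.

\begin{theorem}[Index theorem]\label{th:index}
The operator $\T_{1,2}$ is Fredholm, and
\[ \dim\Ker\T_{1,2}=c_2-1+g_1-\rank\Pi_{12},\qquad
\dim\Coker\T_{1,2}=c_1-1+g_2-\rank\Pi_{12}. \]
In particular,
\[ \Index\T_{1,2}=\tfrac12\big(\chi(\riem_2)-\chi(\riem_1)\big). \]
\end{theorem}

\begin{proof}
Let $dh\in\A(\riem_2)$ be exact. By Proposition \ref{pr:glue} there is $u\in\W$ equal to $-h$ on $\riem_2$. Then $\dbar u\in\overline{\A(\riem_1)}$ and $\T_{1,2}\dbar u=dh$. So the range contains all exact forms. It therefore has finite codimension, and is closed.

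Write $\overline\gamma\in\overline{\A(\riem)}$ as $\overline\eta+\dbar u$, with $u\in\W$ unique up to a constant. By Lemma \ref{le:beurling}, $\overline\gamma$ is supported in $\riem_1$ and lies in $\Ker\T_{1,2}$ if and only if
\[ \overline\eta+du=0\quad\text{on }\riem_2 . \]
By Proposition \ref{pr:glue}, the solutions $(\overline\eta,u)$ correspond bijectively to the choice of a form $\eta$ in
\[ V_2=\{\eta\in\A(\RR):\eta\text{ is exact on }\riem_2\} \]
together with a primitive of $-\overline\eta$ on $\riem_2$. Thus $\dim\Ker\T_{1,2}=\dim V_2+c_2-1$. By \eqref{eq:span}, $V_2$ consists of the forms $\sum_{i\in I_1}x_i\vartheta_i$ with $x^t\Pi_{12}=0$. Hence
\begin{equation}\label{eq:V}
\dim V_2=g_1-\rank\Pi_{12}.
\end{equation}
The formula for the cokernel follows from $\T_{1,2}^*=\overline\T_{2,1}$ and the symmetry of $\Pi$. The index is $c_2-c_1+g_1-g_2$, which is the stated number.
\end{proof}

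\subsection{Dependence on the complex structure}
Now fix the oriented surface, the isotopy class of the curves and the homology basis, and let the complex structure vary. The curves may be represented by any separating complex of quasicircles, for instance by smooth curves. By Theorem \ref{th:index} this choice does not affect the dimensions.

We use two classical results, for $g\geq2$. The first is that $\Pi$ is holomorphic on Teichm\"uller space, and that its derivative in the direction of a Beltrami differential $\mu$ is
\begin{equation}\label{eq:rauch}
\dot\Pi_{ij}=c\iint_{\RR}\mu\,\vartheta_i\vartheta_j,
\end{equation}
with a universal constant $c\ne0$ \cite{Ra,Ah60}. The second is part of Haupt's theorem \cite{Ha}; see \cite{BJJP} for a modern account. Let $p:H_1(\RR;\mathbb Z)\to\mathbb C$ be a homomorphism with non-discrete image and
$\sum_i\operatorname{Im}\big(\overline{p(A_i)}\,p(B_i)\big)>0$.
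Then $p$ is the period homomorphism of a holomorphic one-form for some complex structure.

\begin{theorem}\label{th:jump}
Outside a proper analytic subset of Teichm\"uller space, $\rank\Pi_{12}=\min(g_1,g_2)$. The dimensions of $\Ker\T_{1,2}$ and $\Coker\T_{1,2}$ are independent of the complex structure if and only if either
\begin{enumerate}
\item $\min(g_1,g_2)=0$, or
\item $\min(g_1,g_2)=1$ and each $\Gamma_j$ disconnects $\RR$.
\end{enumerate}
\end{theorem}

\begin{proof}
Case (1) is trivial, so by symmetry assume that $1\le g_1\le g_2$. The maximal rank of $\Pi_{12}$ is attained outside a proper analytic subset. Suppose that it is less than $g_1$. At a point of maximal rank, choose non-zero vectors $x,y$ with $x^t\Pi_{12}=0$ and $\Pi_{12}y=0$. The rank is locally constant there, so $y$ extends to a smooth family of null vectors. Differentiating, we find $x^t\dot\Pi_{12}y=0$ in every direction. By \eqref{eq:rauch}, the quadratic differential
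\[ \Big(\sum_{i\in I_1}x_i\vartheta_i\Big)\Big(\sum_{j\in I_2}y_j\vartheta_j\Big) \]
vanishes. This is impossible, since neither factor does. The first claim follows.

In case (2) we have $r=0$, and must show that $\Pi_{12}$ is never zero. If it were, $\Pi$ would be block diagonal. The theta function would then be a product of two theta functions in separate variables, and the theta divisor would be reducible. But by Riemann's theorem this divisor is a translate of the image of $\RR^{g-1}$ in the Jacobian \cite[Chapter VI]{FK}, which is irreducible.

In the remaining cases $g_1\geq2$ or $r\geq1$. Let $E=A_2$ if $g_1\ge2$, and let $E=B_g$ otherwise. Define
\[ p(A_1)=1,\qquad p(B_1)=i,\qquad p(E)=\sqrt2, \]
and let $p$ vanish on the rest of the basis. The image is not discrete, and the sum in Haupt's theorem equals one. So $p$ is realized by a holomorphic form for some complex structure. By \eqref{eq:span} this form is a non-zero element of $V_2$. By \eqref{eq:V} we have $\rank\Pi_{12}<g_1$ for this structure, so the rank is not constant.
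\end{proof}

\begin{example}
The jump can be arbitrarily large, even with two curves and connected sides. Let $\Delta$ be a closed disc in a compact surface $X$ of genus $m\geq1$. Let $\pi:\RR\to X$ be a double cover, branched over $4m$ interior points of $\Delta$, whose restriction over $X\setminus\Delta$ is connected. Put $\riem_1=\pi^{-1}(X\setminus\Delta)$ and $\riem_2=\pi^{-1}(\operatorname{int}\Delta)$. Both are connected of genus $2m-1$, with two boundary curves. Since $\pi^*\A(X)\subset V_2$, we have $\dim\Ker\T_{1,2}\geq m$. For a generic complex structure on the same configuration, $\T_{1,2}$ is an isomorphism. The case $m=1$ has genus three.
\end{example}

We do not determine the full set of values taken by $\rank\Pi_{12}$.

\section{The Fredholm property characterizes quasicircles}\label{se:rigidity}

\subsection{About this section}
We return to arbitrary open sets and prove the following converse of Theorem \ref{th:index}. Recall that a Borel set is polar if it has logarithmic capacity zero in every chart.

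\begin{theorem}\label{th:rigidity}
Let $\riem_1,\riem_2$ be disjoint non-empty open subsets of a compact Riemann surface. Then $\T_{1,2}$ is Fredholm if and only if there is a separating complex of quasicircles with sides $\riem_k'\supset\riem_k$ such that $\riem_k'\setminus\riem_k$ is polar for $k=1,2$. In that case
\[ \Index\T_{1,2}=\tfrac12\big(\chi(\riem_2')-\chi(\riem_1')\big). \]
\end{theorem}

On the sphere, the kernel and cokernel in Theorem \ref{th:index} both vanish exactly when $c_1=c_2=1$, and then $n=1$. We thus obtain the theorem of Napalkov and Yulmukhametov with no topological hypothesis.

\begin{corollary}
On the Riemann sphere, $\T_{1,2}$ is an isomorphism if and only if $\riem_1$ and $\riem_2$ are obtained from the two sides of one quasicircle by removing relatively closed polar sets.
\end{corollary}

Relatively closed polar sets have area zero and are removable for $L^2$ holomorphic functions \cite[\S VI]{Ca}. Removing them therefore does not change $\T_{1,2}$. So the sufficiency and the index formula in Theorem \ref{th:rigidity} follow from Theorem \ref{th:index}.

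For the necessity, we first derive an extension property and its local consequences. We then show in turn that the seam has area zero, that there are finitely many components, and that the seam consists of quasicircles.

\subsection{Assumptions for the rest of this section}
We assume that $\T_{1,2}$ is Fredholm. Then so is $\T_{2,1}$. Every statement proved for $\riem_2$ therefore also holds for $\riem_1$.

\subsection{Extension of closed forms}
Let $Z$ be the Hilbert space of closed $L^2$ one-forms on $\riem_2$, and let $Z_0=\{du|_{\riem_2}:u\in H^1\}$.

\begin{lemma}\label{le:extension}
$Z_0$ has finite codimension $N$ in $Z$. There is a constant $C$ such that every $\omega\in Z_0$ equals $du|_{\riem_2}$ for some $u\in H^1$ with $\|du\|\le C\|\omega\|_{\riem_2}$.
\end{lemma}

\begin{proof}
By Weyl's lemma, $Z=dH^1_0(\riem_2)\oplus\A(\riem_2)\oplus\overline{\A(\riem_2)}$. The first summand lies in $Z_0$. If $\overline\gamma\in\overline{\A(\riem_1)}$ is orthogonal to $\overline{\A(\RR)}$, then $\overline\gamma=\dbar u$ with $u\in H^1$, and on $\riem_2$ we have $du=\partial u=-\T_{1,2}\overline\gamma$. These $\overline\gamma$ form a subspace of finite codimension. Hence $Z_0$ contains a subspace of finite codimension in $\A(\riem_2)$, and by conjugation also one in $\overline{\A(\riem_2)}$. The range of a bounded operator is closed if it has finite codimension. The estimate now follows from the open mapping theorem.
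\end{proof}

Fix $t_0>0$ less than the injectivity radius of $\RR$. Geodesic polar coordinates $(\tau,\theta)$ on $B(x,t_0)$ are then comparable to Euclidean ones, uniformly in $x$. Write $\mathbb A(x;s,t)=\{y:s<\dist(x,y)<t\}$. We say that a set \emph{crosses} this annulus if it meets every circle about $x$ with radius in $(s,t)$.

\begin{lemma}\label{le:osc}
Let $8t\le t_0$ and $u\in H^1$. Suppose that $u$ equals constants $c$ and $c'$ on open sets $E$ and $E'$ respectively. Suppose also that each of $E,E'$ crosses $\mathbb A(x;t,2t)$ or $\mathbb A(x;4t,8t)$. Then $|c-c'|\le C\|du\|$, where $C$ depends only on the metric.
\end{lemma}

\begin{proof}
Let $m(\tau)$ be the angular mean of $u$ on the circle of radius $\tau$. By the Cauchy--Schwarz inequality,
\[ \frac1t\iint_{\mathbb A(x;t,8t)}|du|\,dA\lesssim\|du\| . \]
Integration along radii shows that the oscillation of $m$ on $(t,8t)$ is at most a multiple of the left side. On almost every circle which meets $E$, the function $u$ is absolutely continuous and takes the value $c$, so $|m(\tau)-c|\le\int_0^{2\pi}|u_\theta|\,d\theta$. Averaging over the annulus crossed by $E$, we find $\tau\in(t,8t)$ with $|m(\tau)-c|\lesssim\|du\|$. The same holds for $c'$.
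\end{proof}

\begin{lemma}\label{le:cross}
There is a constant $M>1$ such that the following hold.
\begin{enumerate}
\item If $x$ lies in the closure of a component of $\riem_2$, then $\liminf_{t\to0}t^{-2}|\riem_2\cap B(x,t)|>0$.
\item If $Mt\le t_0$, then at most one component of $\riem_2\cap\mathbb A(x;t,Mt)$ crosses $\mathbb A(x;t,Mt)$.
\item Let $Mt\le t_0$, and let $y,y'\in\riem_2\cap B(x,t)$ lie in components of $\riem_2$ which are not contained in $B(x,Mt)$. Then $y$ and $y'$ are joined by a path in $\riem_2\cap B(x,Mt)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $D$ be the component. It meets all small circles about $x$. Let $f$ be a Lipschitz function equal to $1$ on $B(x,2t)$ and to $0$ outside $B(x,4t)$, with $|df|\le1/t$. By Lemma \ref{le:extension} there is $u\in H^1$ with $du=df$ on $\riem_2$ and
\[ \|du\|^2\lesssim t^{-2}|\riem_2\cap B(x,4t)| . \]
Since $u-f$ is constant on $D$, Lemma \ref{le:osc} applies to $D\cap\mathbb A(x;t,2t)$ and $D\cap\mathbb A(x;4t,8t)$. It gives $1\lesssim\|du\|$ for all small $t$.

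(2) Let $\Lambda\geq2$ and $M=\Lambda^{5(N+1)}$. For $0\le i\le N$ put $s_i=\Lambda^{5i}t$. Let $f_i$ be the continuous radial function which vanishes for $\tau\le\Lambda s_i$ and for $\tau\ge\Lambda^4s_i$, equals $1$ for $\Lambda^2s_i\le\tau\le\Lambda^3s_i$, and is affine in $\log\tau$ on the two remaining intervals. These functions have disjoint compact supports in $\mathbb A(x;t,Mt)$, and $\|df_i\|^2\lesssim1/\log\Lambda$.

Suppose that two different components $U,U'$ cross. The functions $1_Uf_i$ are locally Lipschitz on $\riem_2$, so the $N+1$ forms $1_Udf_i$ belong to $Z$. Hence there is a combination $f=\sum a_if_i$, with $\max|a_i|=|a_j|=1$ for some $j$, such that $1_Udf\in Z_0$. By Lemma \ref{le:extension} there are $u\in H^1$ and constants $c,c'$ with
\[ u=f+c\ \text{ on }U,\qquad u=c'\ \text{ on }U',\qquad \|du\|^2\lesssim(N+1)/\log\Lambda . \]
Apply Lemma \ref{le:osc} on $\mathbb A(x;s_j,2s_j)$, where $f=0$, and on $\mathbb A(x;\Lambda^2s_j,2\Lambda^2s_j)$, where $f=a_j$. Both $|c-c'|$ and $|a_j+c-c'|$ are at most $C\|du\|$. This is a contradiction if $\Lambda$ is large, independently of $x$ and $t$.

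(3) Follow paths in $\riem_2$ from $y$ and $y'$ until they first leave $B(x,Mt)$. Each contains an open subpath which lies in $\mathbb A(x;t,Mt)$ and crosses it. By (2) these subpaths lie in the same component of $\riem_2\cap\mathbb A(x;t,Mt)$.
\end{proof}

We take $M$ large enough to serve for both sides.

\subsection{The seam has area zero}

\begin{proposition}\label{pr:area}
$|\Gamma|=0$.
\end{proposition}

\begin{proof}
Suppose not, and let $a$ be a Lebesgue density point of $\Gamma$. Then
\begin{equation}\label{eq:density}
|\riem\cap B(a,t)|=o(t^2)\qquad(t\to0).
\end{equation}
By Lemma \ref{le:cross}(1), $a$ is not in the closure of any component of $\riem$.

Let $F$ be a non-constant meromorphic function whose only pole is $a$. The set $\partial\riem$ is compact and nowhere dense, so $F(\partial\riem)$ is meagre, whereas $F(\riem)$ is open. After subtracting a constant, we may assume that $F$ has a zero in $\riem$ and none on $\partial\riem$. Put
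\[ p=(1+|F|^2)^{-1/2},\qquad\phi=pF . \]
We have $|\phi|\le1$ and $|d\phi|\lesssim1/\dist(\cdot,a)$. Hence
\begin{equation}\label{eq:phi}
|\phi(z)-\phi(w)|\lesssim\frac{\dist(z,w)}{\dist(z,a)+\dist(w,a)} .
\end{equation}

Let $\PP_k:L^{1,0}(\riem_k)\to\A(\riem_k)$ be the orthogonal projection. Define
\[ \K:L^{0,1}(\riem_1)\to L^{1,0}(\riem_2),\qquad\K\overline\gamma=(\T\overline\gamma)|_{\riem_2}. \]
The orthogonal complement of $\overline{\A(\riem_1)}$ in $L^{0,1}(\riem_1)$ is the closure of $\dbar C_c^\infty(\riem_1)$. By Lemma \ref{le:beurling} it is annihilated by $\K$. Thus $\K=\T_{1,2}\overline\PP_1$. We write $\equiv$ for equality modulo compact operators, and $\phi$ also for multiplication by $\phi$.

\medskip
\emph{Step 1: $\phi\K\equiv\K\phi$ and $\overline\phi\K\equiv\K\overline\phi$.}
By \eqref{eq:phi}, the kernels of both commutators are bounded by a multiple of
\[ \frac1{\dist(z,w)\,(\dist(z,a)+\dist(w,a))},\qquad z,w\in\riem . \]
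Use a coordinate in which $a=0$, and let $E_\delta=\riem\cap\{|z|<\delta\}$. Outside $E_\delta\times E_\delta$ the kernels are $O_\delta(1/\dist(z,w))$, so that part of each commutator is compact. For $z\in E_\delta$, the substitution $w=zv$ gives
\[ \iint_{E_\delta}\frac{1}{|z-w|(|z|+|w|)}\,\frac{dA_w}{|w|}
=\frac1{|z|}\iint_{z^{-1}E_\delta}\frac{dA_v}{|1-v|\,(1+|v|)\,|v|}. \]
The last integrand is integrable over $\mathbb C$. By \eqref{eq:density}, the set $z^{-1}E_\delta$ meets every disc $|v|<\rho$ in area at most $\varepsilon(\delta)\rho^2$, where $\varepsilon(\delta)\to0$ as $\delta\to0$. So the last integral tends to zero with $\delta$, uniformly in $z$. By Schur's test with the weight $1/|z|$, the norm of the part on $E_\delta\times E_\delta$ tends to zero. Hence both commutators are compact.

\medskip
\emph{Step 2: two Toeplitz operators have the same index.}
By Step 1, $\phi$ commutes modulo compact operators with $\K^*\K$ and $\K\K^*$. Since $\K$ has closed range, the projections onto the ranges of these operators are continuous functions of them. So $\phi$ commutes modulo compact operators with these projections too. They differ from $\overline\PP_1$ and $\PP_2$ by operators of finite rank, because $\T_{1,2}$ is Fredholm. Therefore $\phi\overline\PP_1\equiv\overline\PP_1\phi$ and $\phi\PP_2\equiv\PP_2\phi$. Define
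\[ \mathbf M_1=\overline\PP_1\phi\ \text{ on }\overline{\A(\riem_1)},\qquad
\mathbf M_2=\PP_2\phi\ \text{ on }\A(\riem_2). \]
Both $\mathbf M_k^*\mathbf M_k$ and $\mathbf M_k\mathbf M_k^*$ are equivalent to the compression of $|\phi|^2$. Now $|\phi|$ is bounded below on $\riem$ outside a compact subset $Q$ of $\riem$. Multiplication by $1_Q$ is compact on the Bergman spaces, by Montel's theorem. So the compression of $|\phi|^2$ is invertible modulo compact operators, and $\mathbf M_k$ is Fredholm. Step 1 gives $\mathbf M_2\T_{1,2}\equiv\T_{1,2}\mathbf M_1$. Hence
\begin{equation}\label{eq:indices}
\Index\mathbf M_1=\Index\mathbf M_2 .
\end{equation}

\medskip
\emph{Step 3: the indices differ.}
The operator $\mathbf M_2$ is the direct sum of its restrictions to the spaces $\A(D)$, where $D$ runs over the components of $\riem_2$. Since $a\notin\cl(D)$, the function $F$ is bounded on $D$, and $p$ is bounded below there. On $\A(D)$, the operator $\mathbf M_2$ is therefore multiplication by $F$, followed by the positive invertible operator $\PP_2\,p$.

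Multiplication by $F$ is injective. It is not surjective if $F$ has a zero in $D$, for otherwise the non-zero form $dF\in\A(D)$ would be divisible by every power of $F$. So $\Index\mathbf M_2\le0$, with strict inequality if $F$ has a zero in $\riem_2$.

The adjoint $\mathbf M_1^*$ is the complex conjugate of the operator $\PP_1\phi$ on $\A(\riem_1)$, to which the same argument applies. So $\Index\mathbf M_1\ge0$, with strict inequality if $F$ has a zero in $\riem_1$. As $F$ has a zero in $\riem$, this contradicts \eqref{eq:indices}.
\end{proof}

Let $\riem_k'$ be the interior of $\cl(\riem_k)$. These two open sets are disjoint.

\begin{lemma}\label{le:polar}
The set $E=\riem_2'\setminus\riem_2$ is polar.
\end{lemma}

\begin{proof}
We have $E\subset\Gamma$, so $|E|=0$. Every form in the range of $\T_{1,2}$ extends holomorphically to $\riem_2'$, because this set is disjoint from $\riem_1$.

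Suppose that $E$ is not polar. Then it contains a compact non-polar set in a coordinate disc, whose equilibrium measure $\nu$ has finite energy and no atoms. The measures $\mu=f\nu$ with $f$ bounded and $\int f\,d\nu=0$ form an infinite-dimensional space. Each has finite energy and total mass zero, so there is $u_\mu\in H^1$ with $\Delta u_\mu=\mu$. Then $\partial u_\mu|_{\riem_2}\in\A(\riem_2)$. If this form extends holomorphically to $\riem_2'$, the extension equals $\partial u_\mu$ almost everywhere, and so $\mu=0$. Hence the cokernel of $\T_{1,2}$ is infinite-dimensional, which is a contradiction.
\end{proof}

From now on we replace $\riem_k$ by $\riem_k'$ for $k=1,2$. This does not change $\T_{1,2}$, so all of the above applies to the new pair. Each side is now the interior of its closure, and $\riem$ is dense by Proposition \ref{pr:area}. It follows that
\begin{equation}\label{eq:common}
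\riem_1=\RR\setminus\cl(\riem_2),\qquad\riem_2=\RR\setminus\cl(\riem_1),\qquad
\Gamma=\partial\riem_1=\partial\riem_2 .
\end{equation}

\subsection{Finiteness of the topology}

\begin{proposition}\label{pr:components}
$\riem_2$ has finitely many components.
\end{proposition}

\begin{proof}
Let $\mathcal N=\{u\in H^1:du=0\text{ on }\riem_2\}$. If $u\in\mathcal N$, then $\HH u=u$ on $\riem_2$. Since $|\Gamma|=0$, the form $\dbar\HH u$ lies in $\overline{\A(\riem_1)}$. It belongs to $\Ker\T_{1,2}$, and it vanishes only if $\HH u$ is constant. Thus
\[ \dim\big(\mathcal N|_{\riem_2}\big)\le1+\dim\Ker\T_{1,2}. \]

It is enough to show that any two components of $\riem_2$ are distinguished by an element of $\mathcal N$. For then, given $m$ components, some real $u\in\mathcal N$ takes $m$ distinct values on them. Composing $u$ with Lipschitz functions shows that $m\le\dim(\mathcal N|_{\riem_2})$.

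Suppose then that every element of $\mathcal N$ takes the same value on two different components $D$ and $D'$. The meromorphic functions on $\RR$ with no pole other than a fixed point of $\riem_1$ form an infinite-dimensional space. For each such $F$ we have $1_DdF\in Z$. By Lemma \ref{le:extension}, there is a non-constant $F$ with $1_DdF=du|_{\riem_2}$ for some $u\in H^1$. Adjusting constants, we have $u=F$ on $D$ and $u=0$ on $D'$, and $u$ is constant on every other component of $\riem_2$.

Choose discs $B\subset D$ and $B'\subset D'$, and $\delta>0$, such that $|F|\geq\delta$ on $B$. For $v\in H^1$, let $\ell(v)$ be the mean of $v$ on $B$ minus its mean on $B'$. By assumption $\ell$ vanishes on $\mathcal N$. Lemma \ref{le:extension} provides $\tilde v$ with $v-\tilde v\in\mathcal N$ and $\|d\tilde v\|\le C\|dv\|_{\riem_2}$. The Poincar\'e inequality on $\RR$ then gives
\begin{equation}\label{eq:ell}
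|\ell(v)|=|\ell(\tilde v)|\lesssim\|dv\|_{\riem_2}\qquad(v\in H^1).
\end{equation}

For $0<\varepsilon<\delta$, let $f_\varepsilon(w)$ be the Lipschitz function on $\mathbb C$ which is $0$ for $|w|\le\varepsilon$, is $1$ for $|w|\ge\delta$, and is affine in $\log|w|$ in between. Put $v=f_\varepsilon\circ u\in H^1$. Then $\ell(v)=1$, and $v$ is locally constant on $\riem_2\setminus D$. By a change of variables,
\[ \|dv\|_{\riem_2}^2=\|d(f_\varepsilon\circ F)\|_D^2\le\frac{2\pi\deg F}{\log(\delta/\varepsilon)} . \]
As $\varepsilon\to0$ this contradicts \eqref{eq:ell}.
\end{proof}

\begin{lemma}\label{le:finite_type}
Each component $D$ of $\riem_2$ has finite topological type and has no punctures.
\end{lemma}

\begin{proof}
Exhaust $D$ by compact connected smoothly bordered subsurfaces $Y$. By filling in, we may assume that no component of $\RR\setminus Y$ is contained in $D$. Let these components be $U_1,\dots,U_q$. Each meets $\partial D\subset\Gamma$, so by \eqref{eq:common} it contains a point $p_i\in\riem_1$.

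For any $\rho_1,\dots,\rho_q\in\mathbb C$ with sum zero there is a meromorphic one-form on $\RR$, holomorphic away from the $p_i$, with residue $\rho_i$ at $p_i$. Its restriction to $\riem_2$ lies in $Z$, and its integral over the cycle $\partial U_i\subset D$ is $2\pi i\rho_i$. So it lies in $Z_0$ only if all $\rho_i$ vanish. Hence $q\le N+1$. The surface $Y$ has genus at most $g$ and at most $g+q$ boundary curves. The first Betti numbers of the surfaces $Y$ are thus bounded, and $D$ has finite type.

Suppose that an end of $D$ were conformally a punctured disc. Its inclusion into $\RR$ has finite area, and so extends holomorphically over the puncture. We would obtain a point of $\partial D$ with a punctured neighbourhood in $D$. This contradicts $\partial D\subset\partial\riem_1$.
\end{proof}

\subsection{The seam consists of quasicircles}

\begin{proof}[Proof of Theorem \ref{th:rigidity}]
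It remains to show that $\Gamma$, after the replacement made before \eqref{eq:common}, is a separating complex of quasicircles.

By Proposition \ref{pr:components} and Lemma \ref{le:finite_type}, there is a compact bordered surface $Y\subset\riem_2$, with one component in each component of $\riem_2$, whose complement in $\riem_2$ is a disjoint union of conformal images $f_j(\{\rho_j<|z|<1\})$, $j=1,\dots,n$. Here $f_j(z)$ approaches $\Gamma$ as $|z|\to1$. Choose $\delta_0<\min(t_0,\dist(Y,\Gamma))$ so small that no component of $\riem$ lies in a disc of radius $\delta_0$. All radii $t$ below satisfy $Mt<\delta_0$.

\medskip
\emph{Each $f_j$ extends continuously to $|z|=1$.}
Fix $b$ with $|b|=1$. The image of $f_j$ has finite area. By the length--area principle there is a sequence $s\to0$ along which the length of the crosscut
\[ C_s=f_j(\{|z-b|=s,\ |z|<1\}) \]
tends to zero. Let $x\in\Gamma$ be an endpoint of $C_s$, and let $t$ be twice its length, so that $C_s\subset B(x,t)$. The crosscut divides its component of $\riem_2$ into $W_s=f_j(\{|z-b|<s,\ |z|<1\})$ and a second part, which meets $Y$. Both parts have points in $B(x,t)$, and the second is not contained in $B(x,Mt)$.

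If $W_s$ were not contained in $B(x,Mt)$ either, each part would contain a path crossing $\mathbb A(x;t,Mt)$. This annulus misses $C_s$, so two different components of $\riem_2\cap\mathbb A(x;t,Mt)$ would cross it. That contradicts Lemma \ref{le:cross}(2). Hence the diameter of $W_s$ tends to zero, and $f_j$ has a limit at $b$.

\medskip
\emph{The boundary maps are injective and have disjoint images.}
Suppose that $f_j(b)=f_k(b')=x$ with $|b|=|b'|=1$. For small $t$, choose interior points within distance $t$ of $b$ and $b'$ whose images lie in $B(x,t)$. By Lemma \ref{le:cross}(3), these images are joined by a path in $\riem_2\cap B(x,Mt)$. This path misses $Y$, so $j=k$.

Suppose that $b\neq b'$. As $t\to0$, the preimages of these paths approach the unit circle uniformly, and their endpoints tend to $b$ and $b'$. Along a subsequence they accumulate at every point of one of the arcs between $b$ and $b'$. So $f_j=x$ on that arc. By Schwarz reflection in a local coordinate at $x$, the map $f_j$ is constant, which is absurd.

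Thus $\Gamma=\partial\riem_2$ is a union of $n$ disjoint Jordan curves $\Gamma_j$. Since $\RR$ is orientable, they have disjoint annular neighbourhoods, which we may take conformally equivalent to planar annuli. By \eqref{eq:common}, one half of each neighbourhood lies in $\riem_1$ and the other in $\riem_2$.

\medskip
\emph{Each $\Gamma_j$ is a quasicircle.}
Let $x,y\in\Gamma_j$ be distinct, and put $t=2\dist(x,y)$. Assume that $t$ is so small that $B(x,Mt)$ meets no other curve of $\Gamma$. Both points are accessible from both sides, by the Schoenflies theorem. By Lemma \ref{le:cross}(3), for $k=1,2$ there is an arc $J_k\subset B(x,Mt)$ from $x$ to $y$ which lies in $\riem_k$ except for its endpoints.

The Jordan curve $J_1\cup J_2$ bounds a domain $\Omega\subset B(x,Mt)$. This domain is connected and meets both $\riem_1$ and $\riem_2$, so it meets $\Gamma_j$. Since $\Gamma_j\cap\partial\Omega=\{x,y\}$, one of the two arcs of $\Gamma_j\setminus\{x,y\}$ lies in $\Omega$. Its diameter is therefore at most $4M\dist(x,y)$.

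For pairs of points which are not close, such an estimate holds trivially with a larger constant. The annular chart is bi-Lipschitz on $\Gamma_j$. So the image of $\Gamma_j$ is a planar Jordan curve on which any two points bound an arc of diameter at most a constant times their distance. By Ahlfors' criterion \cite{Ah63}, it is a quasicircle. Together with Lemma \ref{le:polar}, this completes the proof.
\end{proof}

\end{document}
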